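\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\oS}{\overline{\Sigma}}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}
\title[An explicit contact form]{An explicit contact form for the restricted 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albers, Frauenfelder, van Koert and Paternain that the regularized planar circular restricted three body problem is of contact type below and slightly above the first critical value. The contact form is given by one formula, and the main estimate consists of completing a square. The formula works for every mass ratio and every regular energy below the second critical value.
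\end{abstract}

\maketitle

\section{Introduction}

Holomorphic curves have become a working tool in celestial mechanics, where they produce periodic orbits and global surfaces of section, see \cite{FvK}. To use them on an energy level, one first shows that the flow there is a reparametrized Reeb flow. For the restricted three body problem this was done by Albers, Frauenfelder, van Koert and Paternain \cite{AFKP}. In this note we derive their theorem from one pointwise inequality.

In the planar circular restricted three body problem a massless satellite is attracted by two primaries, the earth and the moon, of masses $1-\mu$ and $\mu$. In a frame turning with the primaries it is governed by an autonomous Hamiltonian $H$. Let $c_1<c_2$ be the two lowest critical values of $H$, so that $c_1=H(L_1)$ is the energy of the first Lagrange point.

For $c<c_1$ the level $H^{-1}(c)$ has two components on which the position is bounded, one around each primary. For $c_1<c<c_2$ it has one such component, around both. Moser's regularization \cite{Moser} adds the collisions to these components and yields closed $3$-manifolds $\oS{}^E_c$, $\oS{}^M_c$ and $\oS{}^{E,M}_c$. On each of them the symplectic form induces a closed $2$-form $\omega$ with one-dimensional kernel.

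\begin{Definition}
A \emph{compatible contact form} on such a manifold is a smooth $1$-form $\lambda$ such that $d\lambda=\omega$ and $\lambda\wedge d\lambda$ has no zeros. Equivalently, it is a primitive of $\omega$ which is nowhere zero on the line field $\ker\omega$.
\end{Definition}

The following is \cite[Theorem A]{AFKP}, where the second assertion is made for $c_1<c<c_1+\epsilon$ with some $\epsilon>0$.

\begin{TheoremA}
Let $0<\mu<1$. If $c<c_1$, there are compatible contact forms on $\oS{}^E_c$ and on $\oS{}^M_c$. If $c_1<c<c_2$, there is one on $\oS{}^{E,M}_c$.
\end{TheoremA}

In all three cases we take
\begin{equation}\label{eq:lambda}
\lambda=\langle p,dq\rangle-d\left(q_1q_2+\frac{q_2v_2}{1+\delta V}+\eta\,\frac{\langle\nabla U,v\rangle}{V^3}\right).
\end{equation}
Here $q$, $p$ and $v$ are the position, momentum and velocity of the satellite, $-V$ is the gravitational potential, $U$ is the effective potential, and $\delta,\eta>0$ are small constants. The formula also gives the complement to Theorem~A noted in \cite{AFKP}.

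\begin{Corollary}\label{cor:tight}
The hypersurfaces of Theorem~A are of restricted contact type, and $\ker\lambda$ is strongly fillable, hence tight.
\end{Corollary}

The proof in \cite{AFKP} uses the radial Liouville vector field centered at a primary. Its transversality rests on a long study of the first three radial derivatives of $U$, and the collisions need a separate estimate. To pass $c_1$, two such fields are glued to a third one built from the Hessian at $L_1$. Cho, Jung and Kim \cite{CJK} carried this scheme over to the spatial problem. Liu and Salom\~ao \cite{LS}, again by gluing Liouville fields, reached $c_2$ for small $\mu$.

The closest earlier work is the proof of Theorem~6 in the recent preprint \cite{Birk}, which shows that all compact regular levels of the planar problem are contact. So the range of energies in Theorem~A is not new. That proof starts from the inequality $S>1$ of Lemma~\ref{lem:ray} below. It then estimates the action along segments of the regularized flow, with a separate step for the regularization, concludes that all sufficiently long segments have positive action, and obtains the contact form by averaging. We have seen that proof only in part, and we claim priority neither for Lemma~\ref{lem:ray} nor for the use of the virial identity \eqref{eq:virial}.

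What we add is the denominator $1+\delta V$ in \eqref{eq:lambda}. It makes the term $q_2v_2$ smooth at the collisions, and at the same time it gives a lower bound by a positive multiple of $|v|^2$ at every point. No trajectory has to be followed, and nothing is averaged, cut off or glued. The points with $v=0$ are handled by the last term of \eqref{eq:lambda}, which is the usual device for Hamiltonians of the form kinetic plus potential energy, see \cite[Section 4.4]{HZ}.

\section{The restricted 3-body problem}

We keep the conventions of \cite{AFKP}. The primaries sit at $E=(\mu,0)$ and $M=(\mu-1,0)$. For $q\in\R^2\setminus\{E,M\}$ and $p\in\R^2$ put
\[
V=\frac{1-\mu}{|q-E|}+\frac{\mu}{|q-M|},\qquad
U=-V-\tfrac12|q|^2,\qquad
v=(p_1+q_2,\;p_2-q_1).
\]
The Hamiltonian is
\[
H=\tfrac12|p|^2+p_1q_2-p_2q_1-V=\tfrac12|v|^2+U .
\]
Let $\theta=\langle p,dq\rangle$ and $\omega=d\theta$, and define $X$ by $i_X\omega=-dH$. A dot denotes the derivative of a function along $X$. Hamilton's equations read
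\begin{equation}\label{eq:motion}
\dot q=v,\qquad \dot v_1=2v_2-\partial_1U,\qquad \dot v_2=-2v_1-\partial_2U .
\end{equation}
Both primaries lie on the axis $q_2=0$. This gives
\begin{equation}\label{eq:S}
\partial_2U=(S-1)\,q_2,\qquad\text{where}\quad S=\frac{1-\mu}{|q-E|^3}+\frac{\mu}{|q-M|^3},
\end{equation}
and, since $|q_2|$ is at most the distance from $q$ to either primary,
\begin{equation}\label{eq:gradV}
|q_2|\,|\nabla V|\le\frac{(1-\mu)|q_2|}{|q-E|^2}+\frac{\mu|q_2|}{|q-M|^2}\le V .
\end{equation}

The level $H^{-1}(c)$ projects onto the \emph{Hill's region} $\{U\le c\}\subset\R^2\setminus\{E,M\}$. From now on we fix a regular value $c$ of $H$ and a bounded connected component $\K$ of the Hill's region. We set
\[
\Sigma=\{(q,p): q\in\K,\ H(q,p)=c\}
\]
and write $\oS$ for its regularization, which is recalled in Section~\ref{sec:moser}. The closure $\mathrm{cl}(\K)\subset\R^2$ is compact and differs from $\K$ only by primaries. As $U\to-\infty$ at a primary, $\K$ contains a punctured disk around each primary in $\mathrm{cl}(\K)$.

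\begin{TheoremB}
There are $\delta,\eta>0$ such that the form \eqref{eq:lambda} on $\Sigma$ extends to a compatible contact form on $\oS$.
\end{TheoremB}

Theorem~A is a special case: its energies are regular values, and its hypersurfaces are by definition those over the bounded components of the Hill's region. The classical count of these components recalled in the introduction, see \cite[Chapter 5]{FvK}, serves only to name them.

\section{Away from the collisions}

In this section we work on $\Sigma$ and omit the last term of \eqref{eq:lambda}, so we consider
\[
\lambda_0=\theta-d\left(q_1q_2+\frac{q_2v_2}{1+\delta V}\right).
\]

\begin{Proposition}\label{prop:main}
There is $\delta>0$ such that on $\Sigma$
\[
\lambda_0(X)\ge\left(\frac{\delta V}{1+\delta V}\right)^2|v|^2 .
\]
\end{Proposition}

The constant is supplied by the following lemma.

\begin{Lemma}\label{lem:ray}
On $\K$ we have $S>1$. Moreover, $S-1\ge\delta^2V^2$ on $\K$ for some $\delta>0$.
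\end{Lemma}

\begin{proof}
Suppose that $S\le1$ at a point of $\K$, and follow the vertical ray from this point in a direction in which $|q_2|$ increases. The distances to both primaries grow, so $S\le 1$ on the whole ray. By \eqref{eq:S}, $U$ does not increase along the ray. Hence the ray lies in $\K$, which is impossible because $\K$ is bounded.

The continuous function $(S-1)/V^2$ is therefore positive on $\K$. It tends to $+\infty$ at the primaries and $\mathrm{cl}(\K)$ is compact, so it has a positive lower bound $\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
From $p=(v_1-q_2,\,v_2+q_1)$, \eqref{eq:motion} and \eqref{eq:S} we get
\begin{align}
\theta(X)-X(q_1q_2)&=|v|^2-2q_2v_1,\notag\\
X(q_2v_2)&=v_2^2-2q_2v_1-(S-1)q_2^2.\label{eq:virial}
\end{align}
Take $\delta$ from Lemma~\ref{lem:ray} and write $w=\delta V$. Then
\begin{align}
(1+w)\,\lambda_0(X)
&=(1+w)\big(|v|^2-2q_2v_1\big)-X(q_2v_2)+\frac{q_2v_2\dot w}{1+w}\notag\\
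&=(v_1-wq_2)^2+(S-1-w^2)\,q_2^2+w|v|^2+\frac{q_2v_2\dot w}{1+w}.\label{eq:square}
\end{align}
The first two terms of \eqref{eq:square} are nonnegative, the second by the choice of $\delta$. Since $\dot w=\delta\langle\nabla V,v\rangle$, inequality \eqref{eq:gradV} gives $|q_2v_2\dot w|\le w|v|^2$. Therefore
\[
(1+w)\,\lambda_0(X)\ge w|v|^2-\frac{w}{1+w}|v|^2=\frac{w^2}{1+w}|v|^2 .\qedhere
\]
\end{proof}

\section{Moser regularization}\label{sec:moser}

This section recalls the construction of \cite{Moser} and records what extends to the collisions. Let $A\in\mathrm{cl}(\K)$ be a primary, let $m$ be its mass, and put $r=|q-A|$. One regards $-p$ as a stereographic coordinate on $S^2$ and $q-A$ as the fiber coordinate of $T^*S^2$. The fiber over $p=\infty$ is the plane $P=0$ in the chart $(Q,P)$ given by
\[
p=\frac{P}{|P|^2},\qquad q-A=|P|^2Q-2\langle P,Q\rangle P .
\]
In this chart
\begin{equation}\label{eq:chart}
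r=|P|^2|Q|,\qquad
\theta=d\langle p,q-A\rangle-\langle q-A,dp\rangle=-d\langle P,Q\rangle-\langle Q,dP\rangle .
\end{equation}
Let $\PP$ be the manifold obtained from $T^*\R^2$ by adding this plane for each primary in $\mathrm{cl}(\K)$. The formulas show that $q$ and $\theta$ are smooth on $\PP$ and that $\omega=d\theta$ is symplectic there. The regularization $\oS$ is the closure of $\Sigma$ in $\PP$.

\begin{Lemma}\label{lem:moser}
The set $\oS$ is a compact smooth hypersurface. The function $1/V$ and the vector field $Y=X/V$ extend smoothly to $\oS$, with $1/V=0$ on $\oS\setminus\Sigma$. The extended field $Y$ spans the kernel of $\omega|_{\oS}$.
\end{Lemma}

\begin{proof}
Write $V=m/r+V_0$, where $V_0$ is a smooth function of $q$ near $A$. For $q\neq A$ close to $A$, the set $\Sigma$ is the zero set of
\begin{equation}\label{eq:F}
F=r\,(H-c)=|Q|\Big(\tfrac12+P_1q_2-P_2q_1-(c+V_0)|P|^2\Big)-m .
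\end{equation}
If $q\to A$ on $\Sigma$, then $|p|\to\infty$, so $P\to0$ and, by \eqref{eq:F}, $|Q|\to2m$. Away from the primaries $p$ is bounded on $\Sigma$. Hence $\oS$ is compact, and the points added over $A$ lie on the circle $\{P=0,\ |Q|=2m\}$.

Near this circle $F$ is smooth and $\partial F/\partial Q\ne0$, so there $\oS$ is the regular level $\{F=0\}$. Near the circle $r=|P|^2|Q|$ is smooth as well, and $rV=m+rV_0$ is smooth and positive. The Hamiltonian vector field $X_F$ equals $rX$ on $\Sigma$. Thus $1/V=r/(rV)$ and $Y=X_F/(rV)$ are the required extensions. The last claim holds because a Hamiltonian vector field spans the kernel of $\omega$ on a regular level.
\end{proof}

\section{The zero velocity curve}

It remains to pass to $\oS$ and to gain strict positivity on $Z=\Sigma\cap\{v=0\}$.

\begin{proof}[Proof of Theorem B]
Fix $\delta$ as in Proposition~\ref{prop:main}. By Lemma~\ref{lem:moser}, the functions
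\[
\frac{q_2v_2}{1+\delta V}=\frac{q_2\,Y(q_2)}{\delta+1/V}
\qquad\text{and}\qquad
g:=\frac{\langle\nabla U,v\rangle}{V^3}=Y\Big(\frac1V\Big)-\frac{Y(|q|^2)}{2V^2}
\]
are smooth on $\oS$. So $\lambda_0$ and $\lambda=\lambda_0-\eta\,dg$ are smooth primitives of $\omega$ on $\oS$, and it suffices to arrange that $\lambda(Y)>0$.

On $\Sigma$ we have $|v|^2=2V+|q|^2+2c$, so $|v|^2/V\to2$ at the collisions. Dividing the inequality of Proposition~\ref{prop:main} by $V$ and passing to the limit gives $\lambda_0(Y)\ge2$ on $\oS\setminus\Sigma$. Hence
\[
\lambda_0(Y)\ge0\ \text{ on }\oS,\qquad \lambda_0(Y)>0\ \text{ on }\oS\setminus Z .
\]
On $Z$ we have $\dot v=-\nabla U$ by \eqref{eq:motion}, and $\nabla U\neq0$ because $c$ is a regular value. Consequently
\[
Y(g)=-|\nabla U|^2/V^4<0\quad\text{on }Z .
\]
Now consider $\lambda(Y)=\lambda_0(Y)-\eta\,Y(g)$. Where $Y(g)<0$, it is positive for every $\eta>0$. The remaining set $\{Y(g)\ge0\}$ is compact and disjoint from $Z$. On it $\lambda_0(Y)$ has a positive lower bound and $Y(g)$ is bounded, so $\lambda(Y)>0$ there too once $\eta$ is small. This proves Theorem~B, and with it Theorem~A.
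\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
We have $\lambda=\theta-dG$ for a smooth function $G$ on $\oS$. Any smooth extension of $G$ to $\PP$ extends $\lambda$ to a global primitive of $\omega$, so $\oS$ is of restricted contact type.

Let $W$ be the closure of $\{q\in\K,\ H\le c\}$ in $\PP$. For $q$ near a primary in $\mathrm{cl}(\K)$, the function $F$ is continuous, it equals $-m$ on the zero section of $T^*S^2$, and $W=\{F\le0\}$. By \eqref{eq:F}, $Q$ stays bounded on this set as $P\to0$. Thus $W$ is a compact domain with boundary $\oS$. The Liouville vector field $L$ with $i_L\omega=\lambda$ satisfies $dH(L)=\lambda(X)>0$ on $\Sigma$ and $dF(L)=\lambda(X_F)>0$ at the collisions. It points outward, so $W$ is a strong filling. By the theorem of Eliashberg and Gromov \cite{Eli,Gro}, a strongly fillable contact $3$-manifold is tight.
\end{proof}

\begin{Remark}
Theorem~B and its proof also hold for the spatial problem, and so recover the contact type result of \cite{CJK}. There $q,p\in\R^3$ and $v_3=p_3$, and $|q|^2$ is replaced throughout by $q_1^2+q_2^2$. The ray in Lemma~\ref{lem:ray} is taken parallel to the $q_2$-axis, the collision circles become $2$-spheres, and \eqref{eq:square} gains the nonnegative term $v_3^2$.
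\end{Remark}

\end{document}
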